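\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Smooth Fictitious Play in Stochastic Games:\\ a Short Proof of Convergence in Discrete Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BL} showed that smooth fictitious play learns regularized stationary equilibria of identical-interest and zero-sum ergodic discounted stochastic games, even when transitions are unknown and payoffs are noisy. Their proof studies a differential inclusion, locates its chain transitive sets and invokes an asynchronous stochastic approximation theorem. We give a direct proof that needs none of these. One martingale estimate removes the noise, and each class of games is then settled by summing a one-step concavity inequality. The continuous-time theorem follows by sampling. The argument also gives somewhat more: the game only has to be communicating, the players may start from different values, and in zero-sum games the error, previously bounded by a multiple of the update rate, is zero as soon as this rate is below an explicit threshold.
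\end{abstract}

\section{Introduction}

In fictitious play \citep{Brown,Robinson}, each player of a repeated game responds optimally to the empirical frequencies of the others. These frequencies approach equilibrium in zero-sum games \citep{Robinson} and in identical-interest games \citep{MS}. In the smooth variant \citep{FL}, a strictly concave term is added to the payoff, so that every action keeps being tried, and the limits are regularized equilibria \citep{HSa}.

The stochastic games of \citet{Shapley} are harder, because the discounted payoff is not concave in a player's stationary strategy. \citet{LPX}, \citet{SPO} and \citet{BLicml} get around this by running fictitious play state by state, in auxiliary games whose continuation payoffs are learned along the way. \citet{BL} made this scheme smooth and model-free, and proved its convergence in both classes of games.

Their proof has three layers. It first analyzes a continuous-time best-response dynamics. It then characterizes the internally chain transitive sets of that dynamics. Finally, it transfers the result to discrete time through an extension, due to \citet{BLicml}, of the stochastic approximation theorems of \citet{BHS} and \citet{PL}. Is the passage through continuous time needed?

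We show that it is not. All the variables of the procedure are running averages, so all the noise decays like a power of the number of stages. Multiplied by steps of order $1/n$, such errors are summable. Hence, if the empirical actions are replaced by the averages of the mixed actions from which they were drawn, what remains is a deterministic recursion with summable errors. Concavity is enough to analyze it.

\paragraph{Contributions}
\begin{itemize}
\item We prove the three convergence theorems of \citet{BL} from two deterministic propositions, one for each class of games. The only probabilistic tool is the convergence of $L^2$-bounded martingales, and no Lyapunov function is ever differentiated.
\item In zero-sum games, we replace the approximation argument by three linear inequalities between upper limits. They give exact convergence for small constant update rates.
\item We weaken ergodicity to communication and, in discrete time, allow arbitrary initial values.
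\end{itemize}

\paragraph{Outline} Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:sfp} and~\ref{sec:brd} state the results in discrete and in continuous time, and the latter ends with an overview of the argument. Section~\ref{sec:related} says where its ingredients come from. The complete proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic games} A game $G$ has finite sets of states $S$, players $I$ and action profiles $A=\prod_iA^i$. At stage $n\ge0$, the players observe the past play and the state $s_n$, and choose a profile $a_n$. Player $i$ earns $r^i_{s_n}(a_n)$, and the next state is $s'$ with probability $P_{s_ns'}(a_n)$. Rewards and transitions are extended multilinearly to $X=\prod_i\Delta(A^i)$, and stationary profiles are elements of $X^S$. The discount factor is $\delta\in(0,1)$. All norms are supremum norms.

\paragraph{Classes of games} We assume that $r^i=\sigma^ir$ for a single function $r$. In an \emph{identical-interest} game, every $\sigma^i$ equals $1$. In a \emph{zero-sum} game, there are two players, $\sigma^1=1$ and $\sigma^2=-1$. The game is \emph{ergodic} if, for some $T$, every sequence of $T$ action profiles leads from any state to any state with positive probability. We only need it to be \emph{communicating}: the graph with an edge $s\to s'$ whenever $P_{ss'}(a)>0$ for some $a$ is strongly connected. Ergodic games are communicating.

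\paragraph{Regularizer} Fix $\epsilon>0$ and $h:X\to\R$, and give player $i$ the regularizer $h^i=\sigma^ih$. We assume:
\begin{equation}\label{H1}\tag{H1}
\begin{gathered}
h \text{ is continuous on } X \text{ and } C^1 \text{ on its interior;}\\
\text{for all } i \text{ and } x^{-i},\ h^i(\cdot,x^{-i}) \text{ is strictly concave and steep.}
\end{gathered}
\end{equation}
Here \emph{steep} means differentiable in the interior of $\Delta(A^i)$, with a gradient whose norm tends to infinity at the boundary. The function $h$ need not be a sum of terms that each depend on one player.

\paragraph{Auxiliary game} For continuation payoffs $u\in\R^S$ and $x\in X$, let
\[
F^i_s(u;x)=(1-\delta)r^i_s(x)+\epsilon h^i(x)+\delta\sum_{s'}P_{ss'}(x)u_{s'} .
\]
This is $f^i_{s,u}(x)+\epsilon h^i(x)$ in the notation of \citet{BL}. We write $F=F^1$, so that $F^i_s(\sigma^iu;x)=\sigma^iF_s(u;x)$.

Accordingly, the \emph{regularized payoff} of player $i$ is the expectation of $\sum_n\delta^n[(1-\delta)r^i_{s_n}(z_n)+\epsilon h^i(z_n)]$, where $z_n\in X$ is the mixed profile used at stage $n$. It lies in $[-M,M]$, where we fix $M>0$ with $M\ge\|r\|+\epsilon\|h\|/(1-\delta)$. For $x\in X^S$, we denote by $V(x)\in\R^S$ the regularized payoff of player~1, indexed by the initial state.

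\begin{definition}
A stationary profile is a \emph{$\zeta$-regularized equilibrium} if, from every initial state, no player can raise their regularized payoff by more than $\zeta$ by deviating. For $\zeta=0$, it is a \emph{regularized equilibrium}.
\end{definition}

\paragraph{Residual and gap} For $(u,x)\in\R^S\times X^S$, define the continuous functions
\[
g_s(u,x)=F_s(u;x_s)-u_s,\qquad
w_s(u,x)=\sum_i\max_{z\in\Delta(A^i)}\sigma^i\bigl[F_s(u;z,x_s^{-i})-F_s(u;x_s)\bigr]\ge0 .
\]
If both vanish in every state, then $\sigma^iu_s\ge F^i_s(\sigma^iu;z,x^{-i}_s)$ for all $z$, with equality at $z=x^i_s$. Iterating this inequality along the play gives the usual criterion:
\begin{equation}\label{eq:criterion}
g(u,x)=w(u,x)=0\quad\Longrightarrow\quad x\text{ is a regularized equilibrium and }V(x)=u .
\end{equation}

\section{Smooth Fictitious Play (Discrete Time)}\label{sec:sfp}

\paragraph{Known model} Let $N_{s,n}$ be the number of stages $k<n$ with $s_k=s$, and let $x_{s,n}\in X$ list the empirical distributions of the players' actions over those stages. Each player keeps a vector $u^i_n\in\R^S$. Given an update rate $\beta>0$, the procedure of \citet{BL} is
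\begin{equation}\label{SFP}\tag{SFP}
\left\{\begin{aligned}
&b^i_{s,n}=\argmax_{z\in\Delta(A^i)}F^i_s(u^i_n;z,x^{-i}_{s,n}),\qquad a^i_n\sim b^i_{s_n,n}\ \text{ independently},\\
&u^i_{s,n+1}=u^i_{s,n}+\frac{\beta}{n+1}\bigl(F^i_s(u^i_n;x_{s,n})-u^i_{s,n}\bigr)\qquad\text{for all }s .
\end{aligned}\right.
\end{equation}

\paragraph{Unknown transitions and noisy payoffs} Now player $i$ only sees a reward $R^i_n$. Conditionally on the history and on $a_n$, it has mean $r^i_{s_n}(a_n)$ and a variance bounded by a constant. Let $N_{s,n}(a)$ count the stages $k<n$ with $(s_k,a_k)=(s,a)$. Let $\hat r^i_{s,n}(a)$ and $\hat P_{ss',n}(a)$ be the averages of $R^i_k$ and of $1_{s_{k+1}=s'}$ over those stages. Substituting them for $r^i$ and $P$ in $F^i_s$ defines $\hat F^i_{s,n}$. The model-free procedure (MFP) is \eqref{SFP} with $\hat F^i_{s,n}$ in place of $F^i_s$.

The vectors $u^i_0$ are arbitrary. So is the value of an average before its first observation, provided that $x$ and $\hat P$ consist of probability vectors.

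\begin{theorem}[Identical-interest games]\label{thm:ii}
Let $G$ be a communicating identical-interest game, let $\beta>0$, and let all players follow \eqref{SFP}, or all follow \textup{(MFP)}. Almost surely, $x_n$ converges to the set of regularized equilibria, the vectors $u^i_n$ converge to a common limit $u_\infty$, and $V(x)=u_\infty$ for every limit point $x$ of $(x_n)$.
\end{theorem}

\begin{theorem}[Zero-sum games]\label{thm:zs}
Let $G$ be a communicating zero-sum game. There are $D,\beta_0>0$, depending only on the regularized game, such that the following holds almost surely when both players follow \eqref{SFP}, or both follow \textup{(MFP)}.
\begin{enumerate}
\item[(a)] For every $\beta>0$, $x_n$ converges to the set of $D\beta$-regularized equilibria, and $\limsup_n\|\sigma^iu^i_n-V(x_n)\|\le D\beta$.
\item[(b)] If $\beta<\beta_0$, then $x_n$ converges to the set of regularized equilibria, and $\sigma^iu^i_n$ converges to the value of the regularized game.
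\end{enumerate}
\end{theorem}

\begin{remark}
Theorems~\ref{thm:ii} and~\ref{thm:zs}(a) contain Theorems~3.1 and~3.2 of \citet{BL}. As in their proof, the zero-sum continuation payoffs are located up to an error of order $\beta$. We count $\delta$ and $\epsilon h$ as part of the game on which $D$ depends; their proof also needs $\delta$ and a bound on the regularized payoffs. We obtain $\beta_0=(1-\delta)p/(4\delta)$ and $D=2M/\beta_0$, where $p$ is a lower bound on the long-run frequency of each state. Since payoffs are bounded, a bound of the form $D\beta$ is only informative for small $\beta$, and there (b) improves it to zero.
\end{remark}

\begin{remark}
Team games, where $r^i=r+c^i$ for constants $c^i$, reduce to Theorem~\ref{thm:ii} by subtracting $c^i$ from $R^i_n$ and $u^i_n$. The proof also covers the variant in which $x_{s,n}$ averages the mixed actions $b_{s,k}$: the sequences $x$ and $y$ of Appendix~\ref{app:sfp} are then equal.
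\end{remark}

\section{Smooth Best-Response Dynamics (Continuous Time)}\label{sec:brd}

In continuous time we assume, with \citet{BL}, that the players share their initial values up to the signs $\sigma^i$. A single vector $u$ and a single set of estimates, defining $\hat F$, then describe all of them. A solution is an absolutely continuous trajectory such that, for almost every $t$,
\begin{equation}\label{MBRD}\tag{MBRD}
\left\{\begin{aligned}
&\dot u_s=\beta(t)\bigl(\hat F_s(u;x_s)-u_s\bigr),\qquad \dot x_s=\alpha_s(t)(b_s-x_s),\\
&\dot{\hat r}_s(a)=\alpha_s(t)b_s(a)\bigl(r_s(a)-\hat r_s(a)\bigr),\qquad
\dot{\hat P}_{ss'}(a)=\alpha_s(t)b_s(a)\bigl(P_{ss'}(a)-\hat P_{ss'}(a)\bigr).
\end{aligned}\right.
\end{equation}
Here $b^i_s$ maximizes $\sigma^i\hat F_s(u;\cdot,x^{-i}_s)$, and $b_s(a)=\prod_ib^i_s(a^i)$. The rates $\alpha_s(t)$ are measurable with values in $[\alpha_-,1]$, where $\alpha_->0$. The rate $\beta(t)\ge0$ is nonincreasing, with $\int_0^\infty\beta=\infty$. The initial estimate $\hat P$ is a transition kernel. Exact initial estimates give the dynamics with a known model.

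\begin{theorem}\label{thm:brd}
Every solution of \eqref{MBRD} satisfies the conclusions of Theorem~\ref{thm:ii} in an identical-interest game. In a zero-sum game, it satisfies those of Theorem~\ref{thm:zs}, with $\beta$ replaced by any $\beta^\star\ge\limsup_t\beta(t)$, and with $\beta_0=(1-\delta)\alpha_-/(4\delta)$ and $D=2M/\beta_0$. In particular, convergence is exact when $\beta(t)\to0$.
\end{theorem}

\paragraph{Overview of the proofs} Appendix~\ref{app:paths} studies deterministic sequences that follow the best-response recursion up to summable errors. With identical interests, the negative part of the residual $g$ contracts. Hence $u$ has finite total variation, and the auxiliary payoff behaves like the potential of a fixed game. In zero-sum games, the gap $w$ is controlled by the speed of $u$, this speed by the residual, and the residual by the gap. For small $\beta$, this loop forces all three to vanish. Appendix~\ref{app:sfp} shows that almost every play produces such a sequence, and Appendix~\ref{app:brd} does the same for solutions of \eqref{MBRD}.

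\section{More on Earlier Work}\label{sec:related}

\paragraph{Identical interests} The inequality by which the common payoff gains the step size times the gap, up to a summable error, goes back to \citet{MS}. The idea of following the smallest residual over the states is due to \citet{BLicml} and is also used by \citet{BL}. The former paper has a direct discrete-time proof for exact best responses and a known model, which is the closest precedent for Proposition~\ref{prop:ii}. \citet{SZO} derive a recursion like \eqref{eq:m} in single-controller games, and \citet{DAS} extend this technique to a payoff-based algorithm with three timescales. What we add is a reduction that brings noise, estimation and a general regularizer within reach of this kind of argument.

\paragraph{Zero-sum games} The decay of the duality gap under best-response dynamics is due to \citet{Harris}, and to \citet{HSo} for concave-convex payoffs. \citet{LPX} combine it with the contraction of \citet{Shapley}, and \citet{BL} follow their scheme. Proposition~\ref{prop:zs} uses the same two ingredients, but feeds the bound on the residual back into the bound on the gap. Coupled drift inequalities, with step sizes in a small constant ratio, appear in the finite-sample analysis by \citet{Chen} of a different algorithm with nested loops.

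\paragraph{Stochastic approximation} Comparing realized actions with mixed actions through a martingale is routine in the theory of regret \citep{CBL}. Here it replaces the general theory of \citet{BHS} and \citet{PL}. It also avoids the Sard-type condition on critical values that this theory usually requires in potential games (see \citealp{HLMS}), and which is not automatic for a $C^1$ regularizer. We know of no proof of the theorems above other than that of \citet{BL}.

\section{Conclusion}

The convergence of model-free smooth fictitious play in both classes of stochastic games follows from a law of large numbers with a rate and two concavity inequalities. Our argument does not decide whether zero-sum convergence remains exact for $\beta\ge\beta_0$. Nor does it give a rate of convergence for identical interests.

\appendix

\section{Convergence of best-response paths}\label{app:paths}

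\subsection{Basic properties}

\begin{lemma}\label{lem:sbr}
For every $L$ there is $\eta(L)>0$ such that, for all $i$, $x^{-i}$ and $v\in\R^{A^i}$ with $\|v\|\le L$, the maximizer of $z\mapsto\langle v,z\rangle+\epsilon h^i(z,x^{-i})$ has all its coordinates at least $\eta(L)$.
\end{lemma}
\begin{proof}
The maximizer is unique, hence continuous in $(v,x^{-i})$. It is interior, because a steep continuous concave function has no supergradient at a boundary point \citep[Theorem~26.1]{Rock}. Compactness gives the bound.
\end{proof}

In particular, best responses have coordinates at least $\eta(L)$ whenever rewards and continuation payoffs are bounded by $L$, whatever the transition kernel. This is our only use of steepness.\footnote{The lemma also holds if steepness is instead required uniformly over interior $x^{-i}$. The first-order condition bounds the gradient at the maximizer for such $x^{-i}$, and continuity extends the resulting bound to all $x^{-i}$.}

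\begin{lemma}\label{lem:seq}
Let $(d_n)$ be a real sequence.
\begin{enumerate}
\item[(a)] Suppose that $d_{n+1}\le(1-(1-\delta)\gamma_n)d_n+\gamma_nv_n$ for large $n$, where $0\le\gamma_n\to0$ and $\sum\gamma_n=\infty$. Then $\limsup d_n\le\limsup v_n/(1-\delta)$.
\item[(b)] If $(d_n)$ is bounded and $d_{n+1}-d_n\ge-e_n$ with $e_n\ge0$ summable, then $\sum|d_{n+1}-d_n|<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $(1-\delta)d>\limsup v_n$, then $(d_{n+1}-d)^+\le(1-(1-\delta)\gamma_n)(d_n-d)^+$ for large $n$, so $(d_n-d)^+\to0$. (b) Sum $|d_{n+1}-d_n|\le d_{n+1}-d_n+2e_n$.
\end{proof}

\begin{definition}
A \emph{best-response path} is a bounded sequence $(u_n,y_n)\in\R^S\times X^S$, together with profiles $b_n\in X^S$, steps $\gamma_n\ge0$ and nondecreasing weights $N_{s,n}>0$, all defined for large $n$, with the following properties. Write $g_{s,n}=g_s(u_n,y_n)$, $w_{s,n}=w_s(u_n,y_n)$ and $\alpha_{s,n}=1-N_{s,n}/N_{s,n+1}$. For some $c\in(0,1]$, some $\eta>0$ and all $s$ and $i$:
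\begin{enumerate}
\item[(P1)] $u_{s,n+1}-u_{s,n}=\gamma_n\bigl(g_{s,n}+O(n^{-c})\bigr)$;
\item[(P2)] $y_{s,n+1}-y_{s,n}=\alpha_{s,n}(b_{s,n}-y_{s,n})$;
\item[(P3)] $b^i_{s,n}$ maximizes $\sigma^iF_s(u_n;\cdot,y^{-i}_{s,n})$ up to $O(n^{-c})$;
\item[(P4)] $\gamma_n$ and $\alpha_{s,n}$ are $O(1/n)$ and have divergent sums, and the coordinates of $y_{s,n}$ and $b_{s,n}$ are at least $\eta$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:sbr}, we may decrease $\eta$ so that exact best responses also have coordinates at least $\eta$, for all $u$ in a ball containing $(u_n)$. Since $h$ is $C^1$ on the interior of $X$, the functions $F$, $g$ and $w$ are Lipschitz for $u$ in this ball and profiles with coordinates at least $\eta$. Moreover, (P1) and Lemma~\ref{lem:seq}(a) give
\begin{equation}\label{eq:M}
\limsup\|u_n\|\le M .
\end{equation}
Below, $n$ is large enough that $\gamma_n\le1$.

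\subsection{Identical-interest games}

\begin{proposition}\label{prop:ii}
Along a best-response path in an identical-interest game, $u_n$ converges, $g_n\to0$ and $w_n\to0$.
\end{proposition}
\begin{proof}
We write $e_n$ for a summable term $Cn^{-1-c}$, where $C$ may change from line to line.

\emph{One step.} Pass from $y_{s,n}$ to $y_{s,n+1}$ by moving one player at a time. When player $i$ moves, the others are at a point $z^{-i}$ within $O(1/n)$ of $y^{-i}_{s,n}$. By (P2) and concavity, this move raises $F_s(u_n;\cdot)$ by at least
\[
\alpha_{s,n}\bigl[F_s(u_n;b^i_{s,n},z^{-i})-F_s(u_n;y^i_{s,n},z^{-i})\bigr].
\]
By (P3) and the Lipschitz property, the bracket is the $i$-th term of $w_{s,n}$ up to $O(n^{-c})$. Summing over the players, and then replacing $u_n$ by $u_{n+1}$, we get
\begin{equation}\label{eq:step}
g_{s,n+1}-g_{s,n}\ge\alpha_{s,n}w_{s,n}+\delta\sum_{s'}P_{ss'}(y_{s,n+1})(u_{s',n+1}-u_{s',n})-(u_{s,n+1}-u_{s,n})-e_n .
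\end{equation}

\emph{Convergence of payoffs.} Let $m_n=\max(0,-\min_sg_{s,n})$. Inserting (P1) in \eqref{eq:step} and using $w\ge0$ gives $g_{s,n+1}\ge(1-\gamma_n)g_{s,n}-\delta\gamma_nm_n-e_n$. Hence
\begin{equation}\label{eq:m}
m_{n+1}\le m_n-(1-\delta)\gamma_nm_n+e_n ,
\end{equation}
and summing shows that $\sum\gamma_nm_n<\infty$. As $u_{s,n+1}-u_{s,n}\ge-\gamma_nm_n-e_n$, Lemma~\ref{lem:seq}(b) yields $\sum\|u_{n+1}-u_n\|<\infty$. So $u_n$ converges and, by (P1), $\sum\gamma_n|g_{s,n}|<\infty$.

Now \eqref{eq:step} says that $g_{s,n+1}-g_{s,n}$ is at least $\alpha_{s,n}w_{s,n}$ minus a summable term. Since $g_{s,n}$ is bounded, it converges, and $\sum\alpha_{s,n}w_{s,n}<\infty$. Its limit is $0$, because $\sum\gamma_n=\infty$.

\emph{Convergence of actions.} The Lipschitz property gives $|w_{s,n+1}-w_{s,n}|=O(\alpha_{s,n}+\|u_{n+1}-u_n\|)$, which is $O(1/n)$. Therefore
\[
|w_{s,n+1}^2-w_{s,n}^2|=O\bigl(\alpha_{s,n}w_{s,n}+\|u_{n+1}-u_n\|+n^{-2}\bigr)
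\]
is summable, and $w_{s,n}$ converges. Its limit is $0$, because $\sum\alpha_{s,n}w_{s,n}<\infty=\sum\alpha_{s,n}$.
\end{proof}

\subsection{Zero-sum games}

Here $w_s(u,x)=\max_zF_s(u;z,x^2_s)-\min_zF_s(u;x^1_s,z)$, which is $2\delta$-Lipschitz in $u$. The map $\Psi_s(u)=\max_{z^1}\min_{z^2}F_s(u;z^1,z^2)$ is a $\delta$-contraction of $\R^S$. Let $u^\star$ be its fixed point.

\begin{proposition}\label{prop:zs}
Consider a best-response path in a zero-sum game such that, for some $\theta<(1-\delta)/(4\delta)$ and all $s$,
\begin{equation}\label{eq:theta}
\sum_{k<n}\gamma_kN_{s,k+1}\le(\theta+o(1))N_{s,n}.
\end{equation}
Then $u_n\to u^\star$, $g_n\to0$ and $w_n\to0$.
\end{proposition}
\begin{proof}
Let $\bar w$, $\bar g$ and $\bar d$ be the upper limits of $\|w_n\|$, $\|g_n\|$ and $\|u_n-u^\star\|$. They are finite.

\emph{The residual controls the gap.} Fix $s$, and let $z^1_n,z^2_n$ be the exact best responses to $y_{s,n+1}$ in the game $F_s(u_n;\cdot)$. By (P2), convexity in the action of player~2 and concavity in that of player~1,
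\begin{align*}
w_s(u_n,y_{n+1})&=F_s(u_n;z^1_n,y^2_{s,n+1})-F_s(u_n;y^1_{s,n+1},z^2_n)\\
&\le(1-\alpha_{s,n})w_{s,n}+\alpha_{s,n}\bigl[F_s(u_n;z^1_n,b^2_{s,n})-F_s(u_n;b^1_{s,n},z^2_n)\bigr].
\end{align*}
The last bracket tends to $0$. Indeed, take any subsequence along which $(u_n,y_{s,n},b_{s,n},z_n)$ converges. By (P3), and since $y_{s,n+1}-y_{s,n}\to0$, the limits of $b^i_{s,n}$ and $z^i_n$ maximize the same strictly concave function, so they are equal.

Replacing $u_n$ by $u_{n+1}$ costs at most $2\delta\|u_{n+1}-u_n\|\le2\delta\gamma_n(\bar g+o(1))$. After multiplication by $N_{s,n+1}$, we obtain
\[
N_{s,n+1}w_{s,n+1}\le N_{s,n}w_{s,n}+o(1)(N_{s,n+1}-N_{s,n})+2\delta(\bar g+o(1))\gamma_nN_{s,n+1}.
\]
We sum and divide by $N_{s,n}$, which tends to infinity by (P4). With \eqref{eq:theta}, this gives
\begin{equation}\label{eq:loop}
\bar w\le2\delta\theta\,\bar g .
\end{equation}

\emph{The gap controls the residual.} Both $F_s(u_n;y_{s,n})$ and $\Psi_s(u_n)$ lie between the minimum and the maximum that define $w_{s,n}$. Hence
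\begin{equation}\label{eq:value}
|F_s(u_n;y_{s,n})-u^\star_s|\le w_{s,n}+\delta\|u_n-u^\star\| .
\end{equation}
By (P1), it follows that $\|u_{n+1}-u^\star\|\le(1-(1-\delta)\gamma_n)\|u_n-u^\star\|+\gamma_n(\bar w+o(1))$. Lemma~\ref{lem:seq}(a) and then \eqref{eq:value} give
\[
\bar d\le\frac{\bar w}{1-\delta},\qquad \bar g\le\bar w+(1+\delta)\bar d\le\frac{2\bar w}{1-\delta}.
\]
Together with \eqref{eq:loop}, this yields $\bar w\le\frac{4\delta\theta}{1-\delta}\bar w$. So $\bar w=0$, and then $\bar d=\bar g=0$.
\end{proof}

\section{Convergence of smooth fictitious play}\label{app:sfp}

We treat (MFP). In \eqref{SFP} the players use the true model, which only removes error terms. Put $\gamma_n=\beta/(n+1)$, and let $y_{s,n}$ be the average of $b_{s,k}$ over the stages $k<n$ with $s_k=s$. With the visit counts $N_{s,n}$ as weights, (P2) holds exactly, with $\alpha_{s,n}=1_{s_n=s}/N_{s,n+1}$. We check that $(u^1_n,y_n)$ is almost surely a best-response path.

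\subsection{Removing the noise}

\begin{lemma}\label{lem:mart}
Let $(\mathcal H_k)$ be a filtration and let $\chi_k\in\{0,1\}$ be $\mathcal H_k$-measurable. Let $\xi_k$ be $\mathcal H_{k+1}$-measurable, with $\mathbb E[\xi_k\mid\mathcal H_k]=0$ and $\mathbb E[\xi_k^2\mid\mathcal H_k]\le C$. Put $\nu_n=\sum_{k<n}\chi_k$. Almost surely, $\sum_{k<n}\chi_k\xi_k=O(\nu_n^{2/3})$.
\end{lemma}
\begin{proof}
The martingale $\sum_{k<n}\chi_k\xi_k(1+\nu_k)^{-2/3}$ has second moment at most $C\sum_{j\ge1}j^{-4/3}$, so it converges almost surely. If $\nu_n\to\infty$, apply Kronecker's lemma. Otherwise the sum has finitely many nonzero terms.
\end{proof}

We apply the lemma to the draws of actions, with $\chi_k=1_{s_k=s}$ and $\mathcal H_k$ the history up to $s_k$. We also apply it to the rewards and transitions, with $\chi_k=1_{(s_k,a_k)=(s,a)}$ and $\mathcal H_k$ the history up to $a_k$. Almost surely, whenever the counts are positive,
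\begin{gather}
\|x_{s,n}-y_{s,n}\|=O\bigl(N_{s,n}^{-1/3}\bigr),\qquad
|\hat r^i_{s,n}(a)-r^i_s(a)|+|\hat P_{ss',n}(a)-P_{ss'}(a)|=O\bigl(N_{s,n}(a)^{-1/3}\bigr),\label{eq:noise}\\
N_{s,n}(a)=\sum_{k<n,\ s_k=s}\ \prod_ib^i_{s,k}(a^i)+o(n).\label{eq:count}
\end{gather}
From now on we fix a play with these properties. Constants in $O(\cdot)$ may depend on it.

\subsection{Convergence of estimates}

By \eqref{eq:noise}, the estimates $\hat r^i_n$ are bounded. The update of $u^i_n$ and Lemma~\ref{lem:seq}(a) give
\begin{equation}\label{eq:ubound}
\limsup\|u^i_n\|\le\limsup\|\hat r^i_n\|+\epsilon\|h\|/(1-\delta)<\infty .
\end{equation}
Let $L$ bound all $\|\hat r^i_n\|$ and $\|u^i_n\|$ for large $n$. By Lemma~\ref{lem:sbr} and \eqref{eq:count},
\begin{equation}\label{eq:explore}
N_{s,n}(a)\ge\eta(L)^{|I|}N_{s,n}-o(n).
\end{equation}
By \eqref{eq:noise}, the number of transitions from $(s,a)$ to $s'$ in the first $n$ stages is $P_{ss'}(a)N_{s,n}(a)+o(n)$. Let $q$ be the smallest positive transition probability. For every edge $s\to s'$, we deduce that $N_{s',n}\ge q\,\eta(L)^{|I|}N_{s,n}-o(n)$. For each $n$, some state has at least $n/|S|$ visits, and every state is at most $|S|-1$ edges away from it. Therefore
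\begin{equation}\label{eq:freq}
\liminf_n\frac{N_{s,n}}{n}\ge p(L):=\frac{\bigl(q\,\eta(L)^{|I|}\bigr)^{|S|-1}}{|S|}\qquad\text{for all }s .
\end{equation}
By \eqref{eq:explore} and \eqref{eq:freq}, all counts grow linearly, so \emph{all the errors in \eqref{eq:noise} are $O(n^{-1/3})$}. Then \eqref{eq:ubound} shows that $L=M+1$ is an admissible choice. Thus \eqref{eq:freq} holds with $p=p(M+1)$, which depends neither on the play, nor on $\beta$, nor on the initial values.\footnote{Suppose that ergodicity holds in the strong form where, from any state and under any strategies, each state is visited within $T$ stages with probability at least $\rho>0$. Lemma~\ref{lem:mart}, applied to blocks of $T$ stages, then allows $p=\rho/T$. In this case $\beta_0$ does not depend on the regularizer, and $D$ depends on it only through $M$.}

\subsection{Agreement of continuation payoffs}

Let $u_n=u^1_n$ and $d_n=\|\sigma^iu^i_n-u_n\|$. Since $\sigma^i\hat F^i_{s,n}(u^i_n;x_{s,n})=F_s(\sigma^iu^i_n;x_{s,n})+O(n^{-1/3})$, subtracting the updates of players $i$ and $1$ gives, for large $n$,
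\[
d_{n+1}\le(1-(1-\delta)\gamma_n)d_n+O(n^{-4/3}).
\]
Fix $0<c<\min\{1/3,(1-\delta)\beta\}$. For large $n$ we have $(1+1/n)^c(1-(1-\delta)\gamma_n)\le1$. So $n^cd_n$ increases by at most $O(n^{c-4/3})$ at each step. This is summable, hence $d_n=O(n^{-c})$.

\subsection{Proof of Theorems~\ref{thm:ii} and~\ref{thm:zs}}

By Lemma~\ref{lem:sbr}, the coordinates of $b_{s,n}$ are bounded away from $0$. For large $n$, so are those of their average $y_{s,n}$, those of $x_{s,n}=y_{s,n}+O(n^{-1/3})$, and those of the exact best responses in $F_s(u_n;\cdot)$. Let $\eta>0$ be a common lower bound. As $h$ is Lipschitz on the profiles with coordinates at least $\eta$, the previous two subsections give
\begin{align*}
\hat F^1_{s,n}(u_n;x_{s,n})&=F_s(u_n;y_{s,n})+O(n^{-c}),\\
\hat F^i_{s,n}(u^i_n;z,x^{-i}_{s,n})&=\sigma^iF_s(u_n;z,y^{-i}_{s,n})+O(n^{-c}),
\end{align*}
uniformly over the $z$ with coordinates at least $\eta$. The first line gives (P1) and the second gives (P3). Property (P4) follows from \eqref{eq:freq}: $\alpha_{s,n}=O(1/n)$, and its nonzero values form the harmonic series. So $(u_n,y_n)$ is a best-response path, while $x_n-y_n\to0$ and $\sigma^iu^i_n-u_n\to0$.

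With identical interests, Proposition~\ref{prop:ii} shows that $u_n$ has a limit $u_\infty$, and that $g(u_\infty,x)=w(u_\infty,x)=0$ at every limit point $x$ of $(x_n)$. By \eqref{eq:criterion}, Theorem~\ref{thm:ii} follows.

In a zero-sum game, put $\beta_0=(1-\delta)p/(4\delta)$ and $D=2M/\beta_0$. Since $N_{s,k+1}\le k+1$, the left side of \eqref{eq:theta} is at most $\beta n$, so \eqref{eq:theta} holds with $\theta=\beta/p$. If $\beta<\beta_0$, Proposition~\ref{prop:zs} and \eqref{eq:criterion} show that every limit point of $(x_n)$ is a regularized equilibrium with payoff $u^\star=\lim u_n$. This proves (b), and also (a) for these $\beta$, because $V$ is continuous. If $\beta\ge\beta_0$, then $D\beta\ge2M$. Every profile is a $2M$-regularized equilibrium, and $\limsup\|u_n-V(x_n)\|\le2M$ by \eqref{eq:M}. So (a) holds in this case too. \qed

\section{Convergence of smooth best-response dynamics}\label{app:brd}

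\begin{proof}[Proof of Theorem~\ref{thm:brd}]
Each estimate stays on the segment between its initial value and the true one. So $\hat r$ is bounded and $\hat P$ remains a transition kernel. The norm $\|u\|$ cannot increase while it exceeds $\sup_t\|\hat r(t)\|+\epsilon\|h\|/(1-\delta)$, so $u$ is bounded. By Lemma~\ref{lem:sbr}, the coordinates of $b_s(t)$ are at least some $\eta>0$. Hence the estimation errors are $O(e^{-ct})$ with $c=\alpha_-\eta^{|I|}$, and the coordinates of $x_s(t)$ are eventually at least $\eta/2$.

We sample at the times $t_n=\log n$. With $N_s(t)=\exp\int_0^t\alpha_s$, set
\[
u_n=u(t_n),\qquad y_n=x(t_n),\qquad \gamma_n=\int_{t_n}^{t_{n+1}}\beta(t)\,dt,\qquad N_{s,n}=N_s(t_n).
\]
On $[t_n,t_{n+1}]$, both $u$ and $x$ vary by $O(1/n)$, and the estimation errors are $O(n^{-c})$. This gives (P1), and shows that every $b_s(t)$ in this interval satisfies (P3), uniformly in $t$. Since $\frac{d}{dt}(N_sx_s)=\dot N_sb_s$, property (P2) holds when $b_{s,n}$ is the average of $b_s(t)$ over the interval with weight $\dot N_s(t)$. By concavity, this average satisfies (P3) as well. Finally, for $\beta^\star\ge\limsup_t\beta(t)$,
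\[
\frac{\alpha_--o(1)}{n}\le\alpha_{s,n}\le\frac1n,\qquad \gamma_n\le\frac{\beta^\star+o(1)}{n},\qquad\sum_n\gamma_n=\infty .
\]
This gives (P4). It also gives $\gamma_nN_{s,n+1}\le(\beta^\star/\alpha_-+o(1))(N_{s,n+1}-N_{s,n})$, hence \eqref{eq:theta} with $\theta=\beta^\star/\alpha_-$. The last two paragraphs of Appendix~\ref{app:sfp} now apply, with $\beta^\star$ and $\alpha_-$ in place of $\beta$ and $p$. Their conclusions extend from the times $t_n$ to all times, because the solution varies by $O(1/n)$ between $t_n$ and $t_{n+1}$.
\end{proof}

\end{document}
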